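\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ve}{\varepsilon}

\title{Invariants of partial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the theorems of Hilbert, Noether and Chevalley--Shephard--Todd to finite inverse monoids of partial linear isomorphisms. The invariants are finitely generated exactly when a Maschke condition holds, the degrees of the generators are then bounded in terms of the order of the monoid alone, and they form a polynomial ring exactly for the reflection monoids. Dropping linearity, we show that a reduced complex space or affine variety has a quotient by a finite equivalence relation if and only if the invariant $C^\infty$ functions separate the classes.
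\end{abstract}

\section*{Introduction}

Three theorems govern the polynomial invariants of a finite group $G$ acting on a complex vector space $V$. The invariants are finitely generated (Hilbert); generators can be found in degrees at most $|G|$ (Noether); and the generators can be chosen algebraically independent if and only if $G$ is a reflection group (Chevalley, Shephard and Todd).

When symmetry is only partial, the group gives way to an inverse monoid $M$ of isomorphisms between subspaces of $V$. Everitt and Fountain \cite{EF,EF2} set out to find the counterpart of reflection groups in this setting. From several possible definitions they chose that of a \emph{reflection monoid}: one that is generated by partial reflections and is factorizable, so that each partial symmetry extends to a global one. The purpose of this paper is to supply the three theorems for all finite $M$, and so to characterize reflection monoids by their invariants.

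The main difficulty is that one cannot average over a monoid, and finite generation can fail. Sergeev and Veselov \cite{SV}, motivated by the Weyl groupoids of Lie superalgebras, asked when it holds, and conjectured that finiteness of the orbits is enough. Theorem \ref{thm:hilbert} gives the answer: \emph{the invariants are finitely generated if and only if the fixed subspaces of $M$ have equivariant complements}. This is a finite system of linear equations, which for a group is soluble by Maschke's theorem. When it is soluble, \emph{the invariants are generated in degrees at most $2^{4|M|^3}$}, whatever the dimension of $V$. Theorem \ref{thm:cst} shows that \emph{the invariants form a polynomial ring if and only if $M$ is a reflection monoid}. Factorizability is thus forced by the invariants.

Behind finite generation lies an older problem: when does a complex space, or a variety, have a quotient by a finite equivalence relation? Cartan \cite{Ca} showed that it does if, locally, the invariant holomorphic functions separate the classes, and examples going back to Holmann \cite{Ho} show that there may be too few such functions. Koll\'ar \cite{Ko} proved that the quotient always exists in positive characteristic, and gave sufficient conditions and further counterexamples in characteristic zero. Our most general result, Theorem \ref{thm:smooth}, is that \emph{the quotient exists if and only if the invariant $C^\infty$ functions separate the classes}. Continuous invariants always do so. The whole obstruction, holomorphic or algebraic, is therefore one of differential topology.

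Several ingredients come from elsewhere. The degree bound uses a theorem of Conca and Herzog \cite{CH} and a lemma of Benson from Fogarty's proof of Noether's bound \cite{Fo}; the link between degree bounds and subspace arrangements goes back to Derksen \cite{De}. The induction for Theorem \ref{thm:smooth} is modelled on the plan in \cite[\S4]{Ko} and on conductor squares \cite{Fe}. In characteristic zero that plan is obstructed by nilpotents, and we get past them by treating invariance as a system of linear differential equations. A different ring, spanned by orbit sums of monomials under partial permutations, is studied in \cite{PT}.

The paper is organized as follows. Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:flats} we introduce the system of flats of a monoid, and show how invariants can be built one flat at a time. The three classical theorems are extended in \S\ref{sec:monoids}, and the quotient theorem is proved in \S\ref{sec:quotients}. The last section treats three families of examples: monoids generated by partial reflections, affine groupoids, and quasi-invariants of arrangements.

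\section{Preliminaries from inverse monoids and invariant theory}\label{sec:prelim}

Let $V\neq0$ be a finite dimensional complex vector space, and $ML(V)$ the monoid of isomorphisms between subspaces of $V$, composed as partial maps. Maps of $V$ are written on the right, and homomorphisms of rings on the left. An \emph{inverse submonoid} $M\subset ML(V)$ is a submonoid closed under $\alpha\mapsto\alpha^{-1}$. Its group of units $G$ consists of the elements with domain $V$. Its \emph{orbits} $vM=\{v\alpha\mid v\in\dom\alpha\}$ partition $V$, and its ring of \emph{invariants} is
$$
\C[V]^M=\{f\in\C[V]\mid f(v\alpha)=f(v)\text{ for all }\alpha\in M,\ v\in\dom\alpha\}.
$$

The monoid is \emph{factorizable} if each element is the restriction of a unit. It is then the monoid $M(G,\BB)$ of all restrictions of elements of $G$ to members of its system $\BB$ of domains. The \emph{reflection monoids} are the $M(W,\BB)$ with $W$ a complex reflection group \cite[\S3]{EF}, where we allow $W$ to be trivial.

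Write $I_Y$ for the ideal of a subspace $Y$. A polynomial \emph{vanishes to order $k$ along $Y$} if it lies in $I_Y^k$, and two polynomials \emph{agree to order $k$} there if their difference does. Conca and Herzog \cite[Lemma 3.2]{CH} prove that ideals $J_1,\dots,J_n$ generated by linear forms satisfy $J_1\cdots J_n=\bigcap_U(\sum_{i\in U}J_i)^{|U|}$, where $U$ runs over the non-empty subsets of $\{1,\dots,n\}$. In particular $\bigcap J_i^n\subset\prod J_i$. Repeating each ideal $e$ times gives
\begin{equation}\label{eq:CH}
I_{Y_1}^{se}\cap\cdots\cap I_{Y_s}^{se}\subset I_{Y_1}^e\cdots I_{Y_s}^e
\end{equation}
for any subspaces $Y_1,\dots,Y_s$. Benson's lemma \cite{Fo}, \cite[\S3.8]{DK} says that if a finite group $H$ acts on a commutative $\C$-algebra $A$, and $I$ is an $H$-stable ideal, then
\begin{equation}\label{eq:Benson}
I^{|H|}\subset I^HA,
\end{equation}
where $I^H$ is the set of invariant elements of $I$.

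By a \emph{gluing} we mean a pair of finite homomorphisms $\sigma,\tau:A\to B$ of Noetherian $\C$-algebras. Its ring of invariants is $\Lambda=\{a\in A\mid\sigma a=\tau a\}$. For an algebraically closed field $\Omega\supset\C$, an \emph{$\Omega$-point} of $A$ is a $\C$-algebra homomorphism $A\to\Omega$. The \emph{classes} of the gluing are those of the equivalence relation generated by $z\sigma\sim z\tau$, for $z$ an $\Omega$-point of $B$. A finite $M$ gives a gluing with $A=\C[V]$ and $B=\prod_{\alpha}\C[\dom\alpha]$, whose classes of $\C$-points are the orbits. The following is essentially \cite[Lemma 17]{Ko}.

\begin{lemma}\label{lem:fibres}
If $\Lambda$ is Noetherian and $A$ is finite over $\Lambda$, then two $\Omega$-points of $A$ that agree on $\Lambda$ lie in the same class.
\end{lemma}

\begin{proof}
Let $O$ be the strict henselization of $\Lambda$ at the common restriction $\lambda:\Lambda\to\Omega$. Then $A\otimes_\Lambda O$ and $B\otimes_\Lambda O$ are products of local rings, indexed by the $\Omega$-points over $\lambda$. A class of such points defines a non-zero invariant idempotent of $A\otimes_\Lambda O$. By flatness the invariants of $A\otimes_\Lambda O$ form the local ring $O$, so this idempotent is $1$.
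\end{proof}

\section{Systems of flats for inverse monoids}\label{sec:flats}

Let $M\subset ML(V)$ be a finite inverse submonoid of order $m$, and put $\Fix\alpha=\{v\in\dom\alpha\mid v\alpha=v\}$. A \emph{flat} of $M$ is an intersection of subspaces $\Fix\alpha$, or the zero subspace. Every domain is a flat, since $\dom\alpha=\Fix(\alpha\alpha^{-1})$. For an essential reflection group, the flats form the intersection lattice of the reflecting hyperplanes.

We have $(\Fix\beta\cap\dom\alpha)\alpha=\Fix(\alpha^{-1}\beta\alpha)$. So if $X\subset\dom\alpha$ is a flat, then $X\alpha$ is a flat, and $\alpha$ matches the flats inside $X$ with those inside $X\alpha$. Thus the flats fall into orbits. The \emph{height} of a flat, which is the greatest length of a chain of flats from $0$ to it, is constant on orbits. If $r$ is the number of flats and $\ell$ the height of $V$, then
$$
r\le2^m\qquad\text{and}\qquad \ell\le\min\{m,\dim V\}.
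$$

Call $M$ \emph{split} if one can choose, for each flat $X$, a linear projection $\pi_X$ of $V$ onto $X$, in such a way that
\begin{equation}\label{eq:split}
(v\pi_X)\alpha=(v\alpha)\pi_{X\alpha}\qquad\text{whenever }X\subset\dom\alpha\text{ and }v\in\dom\alpha.
\end{equation}
These are inhomogeneous linear equations in the matrix entries of the $\pi_X$. For the rest of this section $M$ is split, and $q=2r$.

\begin{lemma}\label{lem:interp}
Let $X\ne0$ be a flat, and $c$ a homogeneous polynomial vanishing to order $qk$ along every flat properly contained in $X$. Then there is a homogeneous $c^\flat$ of the same degree that agrees with $c$ to order $k$ along $X$, and vanishes to order $k$ along every flat not containing $X$.
\end{lemma}

\begin{proof}
Let $Y$ run over the flats not containing $X$. As $I_X+I_Y=I_{X\cap Y}$, the inclusion \eqref{eq:CH} gives
$c\in\prod_Y(I_X+I_Y)^{2k}\subset I_X^k+\prod_YI_Y^k$.
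Both summands are homogeneous ideals, and we take for $c^\flat$ the part of $c$ in the second.
\end{proof}

\subsection{Local invariants}\label{sec:local}

Let $\YY$ be an orbit of flats. A family $(f_Y)_{Y\in\YY}$ of polynomials on $V$ is a \emph{local invariant} along $\YY$ if $f_{Y\alpha}(v\alpha)=f_Y(v)$ whenever $Y\subset\dom\alpha$ and $v\in\dom\alpha$. The splitting allows us to separate the variables in these equations.

Fix $X\in\YY$. Let $E$ be the set of restrictions to $X$ of the $\alpha\in M$ with $X\subset\dom\alpha$, and let $H=\{\iota\in E\mid X\iota=X\}$. This is a group of order at most $m$, and two elements of $E$ have the same image if and only if they are of the form $\iota$ and $h\iota$ with $h\in H$. Each $\iota\in E$ gives coordinates
$$
X\oplus\ker\pi_{X\iota}\to V,\qquad(x,w)\mapsto x\iota+w.
$$
Suppose that $X\iota\subset\dom\alpha$. By \eqref{eq:split}, in the coordinates given by $\iota$ and $\iota\alpha$ the map $\alpha$ reads $(x,w)\mapsto(x,w\alpha)$. Put
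$$
T=\bigoplus_{\iota}\C[\ker\pi_{X\iota}],\qquad
T'=\bigoplus_{(\iota,\alpha):\,X\iota\subset\dom\alpha}\C[\ker\pi_{X\iota}\cap\dom\alpha],
$$
and define $\delta:T\to T'$ by $(\delta t)_{\iota,\alpha}(w)=t_{\iota\alpha}(w\alpha)-t_\iota(w)$. The group $H$ permutes the summands of $T$ and $T'$, and $\delta$ is $H$-equivariant and preserves degrees.

A family $(f_Y)$ gives the element $F\in\C[X]\otimes T$ with $F_\iota(x,w)=f_{X\iota}(x\iota+w)$. The elements that arise are those with $F_{h\iota}(x,w)=F_\iota(xh,w)$. In this way,
$$
\{\text{families}\}=(\C[X]\otimes T)^H,\qquad
\{\text{local invariants}\}=(\C[X]\otimes\ker\delta)^H.
$$
If $Z\subset X$ has ideal $J$ in $\C[X]$, then each $f_{X\iota}$ vanishes to order $n$ along $Z\iota$ if and only if
\begin{equation}\label{eq:order}
F\in\sum_iJ^{n-i}\otimes T_i,
\end{equation}
where $T_i$ is the part of degree $i$, and $J^a=\C[X]$ for $a\le0$. The same description applies to $T'$.

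\subsection{From local to global invariants}

Say that $f\in\C[V]$ is \emph{$(j,k)$-invariant} if, for every flat $Y$ of height at most $j$ and every $\alpha$ with $Y\subset\dom\alpha$, the polynomial $f(v\alpha)-f(v)$ on $\dom\alpha$ vanishes to order $k$ along $Y$.

\begin{lemma}\label{lem:lift}
Let $k\ge1$, and let $f$ be homogeneous and $(j,q^{\ell-j}k)$-invariant. Then some homogeneous invariant of the same degree agrees with $f$ to order $k$ along all flats of height at most $j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. If $j=\ell$, then taking $Y=\dom\alpha$ shows that $f$ is invariant. Let $j<\ell$ and $n=q^{\ell-j-1}k$, so that $f$ is $(j,qn)$-invariant.

Consider an orbit $\YY$ of height $j+1$, and let $F$ be the constant family $f_Y=f$. Choose a degree preserving, $H$-equivariant linear map $\eta:T'\to T$ with $\delta\eta\delta=\delta$. Then $(1\otimes\eta\delta)F$ is a family $(c_Y)$, and $(f-c_Y)$ is a local invariant.

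The $(\iota,\alpha)$ component of $(1\otimes\delta)F$ is $f(v\alpha)-f(v)$, which vanishes to order $qn$ along $Z\iota$ for every flat $Z\subsetneq X$. By \eqref{eq:order} this property is preserved by $1\otimes\eta$. So $c_Y$ vanishes to order $qn$ along the flats properly contained in $Y$.

Apply Lemma \ref{lem:interp}, with $n$ for $k$, and put $f'=f-\sum c_Y^\flat$, the sum over all flats of height $j+1$. No other flat of height at most $j+1$ contains such a $Y$. Hence, to order $n$, the polynomial $f'$ agrees with $f-c_Y$ along $Y$, and with $f$ along the flats of smaller height. It is therefore $(j+1,n)$-invariant, and the inductive hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $k\geq 1$, and let $b=(b_Y)$ be a homogeneous local invariant along an orbit $\YY$ of height $j\ge1$. Suppose that each $b_Y$ vanishes to order $q^\ell k$ along the flats properly contained in $Y$. Then there is a homogeneous invariant $\tilde b$ of the same degree which, to order $k$, agrees with $b_Y$ along each $Y\in\YY$ and vanishes along all other flats of height at most $j$.
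\end{lemma}

\begin{proof}
By Lemma \ref{lem:interp}, the polynomial $\sum_{Y\in\YY}b_Y^\flat$ has the required behaviour along these flats to order $q^{\ell-1}k$. It is thus $(j,q^{\ell-1}k)$-invariant, and Lemma \ref{lem:lift} applies.
\end{proof}

\section{Invariants of inverse monoids and reflection monoids}\label{sec:monoids}

We can now extend the theorems of Hilbert and Noether.

\begin{theorem}\label{thm:hilbert}
For a finite inverse submonoid $M\subset ML(V)$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $M$ is split;
\item[$(2)$] $\C[V]^M$ is finitely generated;
\item[$(3)$] $\C[V]^M$ is Noetherian;
\item[$(4)$] $\C[V]^M$ separates the orbits.
\end{enumerate}
When they hold, $\C[V]$ is finite over $\C[V]^M$, and $\C[V]^M$ is generated in degrees at most
$$
\bigl(|M|\,(2r)^{\ell+1}\bigr)^{\ell}\le2^{4|M|^3}.
$$
\end{theorem}

\begin{proof}
Write $\Lambda=\C[V]^M$, and $\Lambda_+$ for its ideal of elements without constant term.

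$(1)\Rightarrow(2)$. Let $\Lambda(j,k)$ be the homogeneous ideal of invariants that vanish to order $k$ along all flats of height at most $j$, and put $D=mq^{\ell+1}$. We claim that
\begin{equation}\label{eq:step}
\Lambda(j-1,Dk)\subset\Lambda(j,k)+\Lambda_+^2\qquad(1\le j\le\ell,\ k\ge1).
\end{equation}
A homogeneous invariant of degree at least $D^\ell$ lies in $\Lambda(0,D^\ell)$, and $\Lambda(\ell,1)=0$. So \eqref{eq:step} puts every such invariant in $\Lambda_+^2$, which proves (2) and the first bound. The second follows from $r\le2^m$, $\ell\le m$ and $m\le2^{m-1}$.

To prove the claim, let $f\in\Lambda(j-1,Dk)$ be homogeneous, and let $\YY$ be an orbit of height $j$. In the notation of \S\ref{sec:local}, $f$ gives an element $F\in(\C[X]\otimes\ker\delta)^H$. Let $F_0$ be its part of degree less than $k$ in the second factor. This is a local invariant that agrees with $f$ to order $k$ along each member of $\YY$.

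Put $e=q^\ell k$, and let $I\subset\C[X]$ be the product of the $e$-th powers of the ideals of the flats $Z\subsetneq X$. It is homogeneous and $H$-stable, and has no part of degree $0$. By \eqref{eq:order}, the coefficients of $F_0$ in $\C[X]$ vanish along each $Z$ to order
$$
Dk-k\ge(r-1)(m+1)e.
$$
They therefore lie in $I^{m+1}$ by \eqref{eq:CH}, and so in $I^HI$ by \eqref{eq:Benson}. Averaging over $H$, we obtain
$$
F_0=\sum_ia_ib_i,\qquad a_i\in I^H\otimes1,\quad b_i\in(I\otimes\ker\delta)^H,
$$
with the $a_i$ and $b_i$ homogeneous. They are local invariants of positive degree to which Lemma \ref{lem:extend} applies. To order $k$, the element $\sum\tilde a_i\tilde b_i\in\Lambda_+^2$ agrees with $f$ along the members of $\YY$, and vanishes along the other flats of height at most $j$. Subtracting from $f$ one such element for each $\YY$ leaves a member of $\Lambda(j,k)$, as required.

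$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$. Choose a non-zero $h\in\C[V]^G$ vanishing on all domains other than $V$, and hence on the images of all non-units. Then
\begin{equation}\label{eq:h}
h\,\C[V]^G\subset\Lambda\subset\C[V]^G.
\end{equation}
So $\C[V]^G$ is isomorphic as a $\Lambda$-module to an ideal of $\Lambda$, and is finite over $\Lambda$. The same then holds for $\C[V]$, and Lemma \ref{lem:fibres} gives (4).

$(4)\Rightarrow(1)$. Take one flat $X$ from each orbit, and let $d=\dim X$. As $\C[V\times V]$ is Noetherian, finitely many invariants separate the orbits, and these define a map with finite fibres. So there are $d$ invariants, forming a map $\varphi:V\to\C^d$, and a point $x\in X$ at which the differential of $\varphi|_X$ is an isomorphism $\theta:X\to\C^d$.

Define $E$ as in \S\ref{sec:local}, and for $\iota\in E$ let $\theta_\iota:V\to\C^d$ be the differential of $\varphi$ at $x\iota$. Invariance gives $(v\alpha)\theta_{\iota\alpha}=v\theta_\iota$ whenever $X\iota\subset\dom\alpha$ and $v\in\dom\alpha$. In particular $\iota\theta_\iota=\theta$. Hence $p_\iota=\theta_\iota\theta^{-1}\iota$ is a projection onto $X\iota$, and $(vp_\iota)\alpha=(v\alpha)p_{\iota\alpha}$.

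Let $\pi_Y$ be the average of the $p_\iota$ with $X\iota=Y$. If $Y\subset\dom\alpha$, then $\iota\mapsto\iota\alpha$ is a bijection from the elements of $E$ with image $Y$ to those with image $Y\alpha$. So \eqref{eq:split} holds.
\end{proof}

We do not expect the bound to be sharp. What it shares with Noether's is that it depends neither on $\dim V$ nor on the coefficients of the maps. We turn to the third classical theorem.

\begin{theorem}\label{thm:cst}
For a finite inverse submonoid $M\subset ML(V)$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $M$ is a reflection monoid;
\item[$(2)$] $\C[V]^M$ is a polynomial ring;
\item[$(3)$] $\C[V]$ is a free $\C[V]^M$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ is factorizable then $\Lambda=\C[V]^G$, and the result is the classical one \cite[V, \S5, Theorem 4]{Bo}. It remains to show that (2) and (3) each force $M$ to be factorizable.

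Let $f\in\C[V]^G$, and take $h$ as in \eqref{eq:h}. Under (2), $\Lambda$ has unique factorization, $f$ lies in its field of fractions, and $hf^n\in\Lambda$ for all $n$. So $f\in\Lambda$. Under (3), faithful flatness gives $hf\in h\C[V]\cap\Lambda=h\Lambda$, and again $f\in\Lambda$.

In both cases $\Lambda=\C[V]^G$, which separates the $G$-orbits. Thus $v\alpha\in vG$ for every $\alpha\in M$ and $v\in\dom\alpha$. The space $\dom\alpha$ is now the union of the finitely many subspaces $\{v\mid v\alpha=vg\}$, $g\in G$, and so is equal to one of them.
\end{proof}

Both theorems hold for real monoids too, by complexification.

\section{Quotients by finite equivalence relations}\label{sec:quotients}

We now give up linearity. Let $X$ be a reduced complex space. A \emph{finite equivalence relation} on $X$ is an analytic subset $R\subset X\times X$, with its reduced structure, which is an equivalence relation on points and whose projections to $X$ are finite maps. The topological quotient $X/R$ is then Hausdorff, and carries the sheaf of invariant holomorphic functions. A function on $X$ is \emph{smooth} if it is the restriction of a $C^\infty$ function in each local embedding into some $\C^N$.

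\begin{theorem}\label{thm:smooth}
For a finite equivalence relation $R$ on a reduced complex space $X$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $X/R$ is a complex space;
\item[$(2)$] the smooth invariant functions separate the classes;
\item[$(3)$] a smooth path in $X$ on which every smooth invariant function is constant is itself constant.
\end{enumerate}
If $X$ is an affine variety and $R$ is algebraic, they are also equivalent to:
\begin{enumerate}
\item[$(4)$] $\C[X]$ is finite over $\C[X]^R$, which is therefore finitely generated and separates the classes.
\end{enumerate}
\end{theorem}

Condition (4) says that the geometric quotient exists in the sense of \cite{Ko}. The proof is an induction that passes through non-reduced spaces, so we return to gluings.

\subsection{Formal invariants}

Let $\CC$ be either the class of finitely generated $\C$-algebras, or the class of finite products of local analytic algebras. Accordingly, let $P_d$ be $\C[z_1,\dots,z_d]$ or $\C\{z_1,\dots,z_d\}$. We use the following standard facts; see \cite{GR,GR2} for the analytic case.

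A finite algebra over a member of $\CC$ is in $\CC$. The normalization of a reduced member is finite over it. A member of dimension $d$ admits a finite homomorphism from $P_d$. In the analytic case, a homomorphism $P_d\to A$ is the same thing as a $d$-tuple $c$ in the Jacobson radical of $A$, and it is finite if $A/(c)$ is finite dimensional.

\begin{lemma}\label{lem:integral}
Let $\sigma,\tau:A\to B$ be a gluing in $\CC$. If $A$ is integral over $\Lambda$, then $A$ is finite over $\Lambda$ and $\Lambda\in\CC$.
\end{lemma}

\begin{proof}
The algebraic case is the Artin--Tate lemma. In the analytic case let $a_1,\dots,a_n$ generate the radical $J$ of $A$. For each $c\in\Lambda$, some monic complex polynomial in $c$ lies in $J$. So the $a_i$ are integral over $\C[c_1,\dots,c_k]$ for suitable $c_j\in J\cap\Lambda$. They are then nilpotent in $A/(c_1,\dots,c_k)$, so the $c_j$ define a finite homomorphism $P_k\to A$. Its image lies in $\Lambda$, because $\sigma c_j=\tau c_j$. Hence $\Lambda$ is finite over $P_k$.
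\end{proof}

A gluing in $\CC$ gives maps $s,t:R\to X$ of complex spaces, possibly non-reduced. In the analytic case these are representatives of germs along finite sets, and we shrink them when necessary. A \emph{formal invariant} is a family of elements $f_x\in\widehat\OO_{X,x}$, one for each $x\in X$, such that
$$
s^*f_{s(\rho)}=t^*f_{t(\rho)}\quad\text{in }\widehat\OO_{R,\rho}\qquad\text{for all }\rho\in R.
$$
Neither convergence nor continuity in $x$ is required. Consider two conditions on a gluing:
\begin{description}
\item[(G1).] For every $\Omega$, the classes of $\Omega$-points are finite.
\item[(G2).] Every locally closed complex submanifold $S\subset X$ has a dense open subset, at each point of which some formal invariants restrict to a system of formal coordinates on $S$.
\end{description}
The topology is the classical one. Note that (G2) survives the shrinking of representatives.

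\begin{proposition}\label{prop:gluing}
If a gluing in $\CC$ satisfies {\rm(G1)} and {\rm(G2)}, then $A$ is finite over $\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim A$, the case $d\le0$ being trivial. Let $K$ and $L$ be the products of the localizations of $A$ and $B$ at their primes of dimension $d$. These rings are Artinian, and $L$ may be zero. Being finite, $\sigma$ and $\tau$ extend to maps $K\to L$.

\smallskip
\emph{Step 1: generic invariants modulo nilpotents.}
Let $\bar A$ and $\bar B$ be the integral closures of the images of $A$ and $B$ in $K_\red$ and $L_\red$. They form a gluing in $\CC$, with invariants $\bar\Lambda$.

Consider the relation $\sim$ on the $\Omega$-points of $K_\red$ generated by $L_\red$. Its classes are finite by (G1), and if $e\sim e'$ then $e(\bar A)$ and $e'(\bar A)$ have the same integral closure in $\Omega$. So the size $n_e$ of the class of $e$ depends only on the factor of $K_\red$ through which $e$ passes. Let $N$ be the largest size.

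For $a\in\bar A$, the polynomial $\xi^{N-n_e}\prod_{e'\sim e}(\xi-e'(a))$ is fixed by all automorphisms of $\Omega$ over $e(K_\red)$. There is thus a single monic $p_a\in\bar A[\xi]$ whose image under every $e$ is this polynomial. Equivalent points give the same image, so $\sigma p_a=\tau p_a$, and clearly $p_a(a)=0$. By Lemma \ref{lem:integral}, $\bar A$ is finite over $\bar\Lambda\in\CC$.

Fix a finite homomorphism $P=P_d\to\bar\Lambda$. For reasons of dimension, $P$ embeds in every factor of $K_\red$ and of $L_\red$. Let $\kappa$ be its field of fractions.

\smallskip
\emph{Step 2: the coordinates $z_i$ lift to invariants of $K$.}
To begin with, choose any lifts $z_i\in K$. Let $A'\subset K$ be generated by the image of $A$ and the $z_i$, and let $B'\subset L$ be generated by the image of $B$ and the $\sigma z_i,\tau z_i$. These rings are finite over $A$ and $B$, and form a gluing in $\CC$, with spaces $s,t:R'\to X'$. The lifts define a finite homomorphism $P\to A'$, on which $\sigma$ and $\tau$ agree modulo nilpotents. Regard $B'$ as a $P$-module through $\sigma$.

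Put $n_0=1$, and let $n_1,\dots,n_u$ generate the nilradical of $A'$ over $P$. As the $\tau z_i-\sigma z_i$ are nilpotent, Taylor's formula gives a finite expansion
\begin{equation}\label{eq:taylor}
(\tau-\sigma)\Bigl(\sum_jp_jn_j\Bigr)=\sum_{j,\gamma}(\partial^\gamma p_j)\,b_{j\gamma},\qquad b_{j\gamma}\in B'.
\end{equation}
It is valid for $p_j\in\kappa$, and also for formal power series $p_j$ at any point $y$ of the base. Expand the $b_{j\gamma}$ in a $\kappa$-basis of $B'\otimes_P\kappa$ chosen from $B'$. This gives a matrix $\Delta$ over the ring of differential operators $\DD=\kappa[\partial_1,\dots,\partial_d]$, such that for $p\in\kappa^{u+1}$ the element $\sum p_jn_j\in K$ is invariant if and only if $\Delta p=0$.

We claim that for a dense open set of $y\in\C^d$ (near $0$ in the analytic case),
\begin{equation}\label{eq:formal}
\text{every }p_0\in\C[[z-y]]\text{ extends to a formal solution }p\text{ of }\Delta p=0.
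\end{equation}
Take $X'$ and $R'$ finite over an open set of $\C^d$. For $y$ outside a nowhere dense analytic subset, the chosen basis is a local basis of the direct image of $\OO_{R'}$, the spaces $X'_\red$ and $R'_\red$ are unramified over $y$, and $X'_\red\to X$ is an immersion at the points over $y$. By (G2), for a dense open set of such $y$, formal invariants pulled back from $X$ give coordinates on $X'_\red$ at every point over $y$.

Let $\KK$ be an $R'$-class of points over $y$, and take such coordinates at one point of $\KK$. After subtracting constants, they vanish at every point of $\KK$. A suitable power series in them is then a formal invariant $f$ on $\KK$ that equals $p_0$ on $X'_\red$ at the chosen point. On the reduced spaces, $s$ and $t$ are local isomorphisms commuting with $z$, so the same is true at every point of $\KK$.

Doing this for each class gives an invariant $f\in\prod_{x\mapsto y}\widehat\OO_{X',x}$ of the form $p_0+\sum_{j\ge1}p_jn_j$, with $p_j\in\C[[z-y]]$. By \eqref{eq:taylor} we have $\Delta p=0$, and \eqref{eq:formal} is proved.

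The ring $\DD$ is a Noetherian domain, so it has a skew field of fractions. Suppose that the row $(1,0,\dots,0)$ were a left linear combination of the rows of $\Delta$ over this skew field. Clearing denominators, some row $(\Theta,0,\dots,0)$ with $0\ne\Theta\in\DD$ would be a left $\DD$-linear combination of them. By \eqref{eq:formal}, $\Theta$ would then kill every power series at a general point, which is absurd.

By linear algebra, and after clearing denominators on the right, there is therefore a column $\Phi\in\DD^{u+1}$ with $\Delta\Phi=0$ and $\Phi_0\ne0$. Let $\kappa_1\subset\kappa$ be the subring of elements that are congruent, modulo nilpotents, to an invariant of $K$. Taking $p=\Phi(g)$ for $g\in\kappa$ shows that $\Phi_0(\kappa)\subset\kappa_1$.

We deduce that $\kappa_1=\kappa$. The domain $\DD$ acts faithfully on $\kappa$, so no non-zero vector field in $\DD$ kills $\Phi_0(\kappa)$. Hence there are $w_1,\dots,w_d\in\kappa_1$ with independent differentials. Among the non-zero operators that map $\kappa$ into $\kappa_1$, let $\Psi$ have least order. The commutators $[\Psi,w_i]$ have smaller order and also map $\kappa$ into $\kappa_1$, so they vanish. The principal symbol of $\Psi$ thus has zero derivative in each of the $d$ independent directions $dw_i$. So $\Psi$ has order $0$, and $\kappa=\Psi(\kappa)\subset\kappa_1$.

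In particular the $z_i$ have invariant lifts. We now redefine $A'$ and $B'$ using these lifts. Then $P$ maps into the ring $\Lambda'$ of invariants of $A'\rightrightarrows B'$, so that $A'$ is finite over $\Lambda'\in\CC$.

\smallskip
\emph{Step 3: a gluing of smaller dimension.}
Choose $g\in B$ that is a unit in $L$ and kills the kernel of $B\to B'$. Then $gB$ meets this kernel trivially, and $\dim B/gB<d$. By prime avoidance there is an $h\in A$ that is a unit in $K$, kills the kernel and cokernel of $A\to A'$, and has $\sigma h,\tau h\in gB$. Put
$$
I=\{ha\mid a\in A\text{ has image in }hA'\},\qquad \mathfrak a=\Lambda'\cap h^2A'.
$$
The ideal $I$ contains $h^2$ and maps bijectively onto $h^2A'$, and $\sigma I,\tau I\subset gB$. Define a gluing by
$$
A_1=A/I\times\Lambda'/\mathfrak a,\qquad B_1=B/gB\times A'/h^2A',
$$
with $\sigma_1(a,\lambda)=(\sigma a,a)$ and $\tau_1(a,\lambda)=(\tau a,\lambda)$. We have $\dim A_1<d$.

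This gluing satisfies (G1). Indeed, if two points of $A/I$ are joined to the same point of $\Lambda'/\mathfrak a$, then by Lemma \ref{lem:fibres}, applied to $A'\rightrightarrows B'$, they lie in the same class of the original gluing. So a new class contains finitely many points of $A/I$, and each of these is joined to finitely many points of $\Lambda'/\mathfrak a$.

It also satisfies (G2). Let $Q$ be the space of $\Lambda'$. The sequence $0\to\OO_Q\to\OO_{X'}\to\OO_{R'}$ of coherent $\OO_Q$-modules is exact, and remains so on completing at any point. Hence the pull-back to $X'$ of a formal invariant $f$ of the original gluing descends to a family $\lambda$ of formal functions on $Q$. The pair $(f,\lambda)$ restricts to a formal invariant of the new gluing.

This gives (G2) for submanifolds of the first part of the new space. For the second part, note that $X'\to Q$ is finite and surjective, and $X'\to X$ is finite. So any non-empty submanifold of $Q$ has a non-empty open subset that is the isomorphic image of a submanifold of $X'$ which embeds in $X$. Condition (G2) transfers along these isomorphisms.

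By induction, $A_1$ is finite over its ring of invariants $\Lambda_1$.

\smallskip
\emph{Step 4: conclusion.}
Let $a\in A$ and $\lambda\in\Lambda'$ represent an element of $\Lambda_1$. Changing $a$ by an element of $I$, we can make its image in $A'$ equal to $\lambda$. Then $\sigma a-\tau a$ lies in $gB$ and maps to zero in $B'$, so $a\in\Lambda$.

This shows that $\Lambda\to\Lambda_1$ is onto. Applied to the pairs $(0,\lambda)$ with $\lambda\in\mathfrak a$, it also shows that the image of $\Lambda$ in $\Lambda'$ contains $\mathfrak a$. It follows that $A/I$ and $\Lambda'$ are finite over $\Lambda$, and hence so is $A'$. As $A$ embeds in $A/I\times A'$, it is integral over $\Lambda$, and Lemma \ref{lem:integral} completes the proof.
\end{proof}

\subsection{Smooth invariants}

For a $C^\infty$ function $F$ near $x\in\C^N$, let $F^{\mathrm{hol}}\in\C[[z-x]]$ be the sum of the terms of its Taylor series that involve no conjugate variables. This operation commutes with pull-back by holomorphic maps.

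\begin{lemma}\label{lem:taylor}
If $F$ vanishes on a reduced analytic germ $(Y,x)$, then $F^{\mathrm{hol}}$ is zero in $\widehat\OO_{Y,x}$.
\end{lemma}

\begin{proof}
The series $F^{\mathrm{hol}}$ vanishes on every convergent arc in $(Y,x)$. By Artin's theorem \cite{Ar}, a formal arc in $(Y,x)$ can be approximated to any order by convergent ones, so it vanishes on every formal arc. The ring $\widehat\OO_{Y,x}$ is reduced, and an element of it that vanishes on all formal arcs is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For $(1)\Rightarrow(2)$, pull back bump functions from $X/R$. The implication $(4)\Rightarrow(2)$ follows from Lemmas \ref{lem:integral} and \ref{lem:fibres}, and $(2)\Rightarrow(3)$ holds because the classes are finite.

Assume (3), and let $S\subset X$ be a non-empty locally closed complex submanifold. Consider the open subset of $S$ on which the differentials of the smooth invariants, restricted to $S$, span a space of greatest dimension. There their common kernel is a smooth subbundle of the real tangent bundle. If it were non-zero, an integral curve of a local section would contradict (3). So these differentials span the complexified cotangent spaces, and their $(1,0)$-parts span the holomorphic cotangent spaces. Since the argument applies to every open subset of $S$, this happens on a dense open set.

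Given a smooth invariant $f$, choose a local extension $F$ at each $x\in X$, and put $f_x=F^{\mathrm{hol}}$. The function $f(x)-f(x')$ vanishes on $R$, so $(f_x)$ is a formal invariant by Lemma \ref{lem:taylor}. Its linear term on $S$ is the $(1,0)$-part of $d(f|_S)$. This proves (G2).

In the algebraic case, the Nullstellensatz shows that $R$ is an equivalence relation on $\Omega$-points. Its classes are finite, so (G1) holds, and Proposition \ref{prop:gluing} gives (4).

To prove (1), fix a class $\KK$ and put $A=\prod_{x\in\KK}\OO_{X,x}$ and $B=\prod_{\rho\in\KK\times\KK}\OO_{R,\rho}$. Reflexivity, symmetry and transitivity are expressed by holomorphic maps from $X$, $R$ and $(R\times_XR)_\red$ to $R$. As $B$ is finite over $A$, the ring of the fibre product is the ordinary tensor product $B\otimes_AB$. So the pairs $(z\sigma,z\tau)$ already form an equivalence relation on $\Omega$-points, and (G1) holds.

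By Proposition \ref{prop:gluing} and Lemma \ref{lem:integral}, $A$ is finite over $\Lambda\in\CC$. The ring $\Lambda$ is local, because $\KK$ is a single class. Represent $\Lambda\to A$ by a finite map $\varphi:U\to Q$, where $U$ is a neighbourhood of $\KK$. The projections of $R$ are proper, so $\KK$ has a basis of saturated neighbourhoods. After shrinking $Q$ we may thus suppose that $U$ is saturated and $\varphi$ is invariant. By coherence we may also suppose that
$$
0\to\OO_Q\to\varphi_*\OO_U\to(\varphi s)_*\OO_{R\cap(U\times U)}
$$
is exact. Then $\varphi$ is proper and onto, its fibres are single classes by Lemma \ref{lem:fibres}, and $\OO_Q$ is the sheaf of invariant functions. So $U/R=Q$, which proves (1).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Monoids generated by partial reflections}\label{sec:three}

If the elements of a finite $M$ preserve a Hermitian inner product, then the orthogonal projections satisfy \eqref{eq:split}, and the bound of Theorem \ref{thm:hilbert} applies. Unlike a finite group, however, a finite inverse monoid need not preserve such a form.

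Let $V$ have basis $x_1,x_2,x_3$, and put $u_1=x_2$, $u_2=x_3$ and $u_3=x_1+ax_2+bx_3$, where $ab\ne0$. Let $\alpha_{ij}:\langle x_1,u_i\rangle\to\langle x_1,u_j\rangle$ fix $x_1$ and send $u_i$ to $u_j$. For $i\ne j$ this is the restriction of the reflection that fixes $x_1$ and interchanges $u_i$ and $u_j$. These partial reflections generate an inverse monoid $M_{a,b}$ of order $11$. It consists of the identity, the nine $\alpha_{ij}$, and the partial identity $\ve_X$ on $X=\langle x_1\rangle$.

\begin{proposition}\label{prop:three}
The invariants of $M_{a,b}$ are finitely generated if and only if $a+b\ne1$.
\end{proposition}

\begin{proof}
The flats are $0$, $X$, the three planes and $V$, and \eqref{eq:split} is a restriction only for $X$. There it asks that $u_i\pi_X=cx_1$ with $c$ independent of $i$, that is, that $c=1+(a+b)c$. Now apply Theorem \ref{thm:hilbert}.
\end{proof}

Thus, without factorizability, generation by partial reflections does not even make the invariants Noetherian. The case $a+b=1$ is a linear relative of the examples in \cite{Ho} and \cite[\S2]{Ko}.

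\subsection{Affine actions of groupoids}

An affine action of a finite groupoid, in the sense of \cite{SV}, gives a finitely generated inverse monoid of isomorphisms between affine subspaces of $V$, with the same orbits and invariants. The conjecture of \cite{SV} is that if all orbits are finite, then the invariants are finitely generated and separate the orbits. The groupoid of the $\alpha_{ij}$ in \S\ref{sec:three} shows that a further condition is needed, and we can say exactly what it is. Here the flats are the non-empty intersections of fixed sets, and \emph{split} means that \eqref{eq:split} can be satisfied by affine projections.

\begin{theorem}\label{thm:affine}
Let $M$ be a finitely generated inverse monoid of partial affine isomorphisms of $V$, all of whose orbits are finite. Then $M$ is finite, and the four conditions of Theorem \ref{thm:hilbert} are equivalent for $M$.
\end{theorem}

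\begin{proof}
Take a finite generating set closed under inverses. For an affine subspace $X$, define $E$ as in \S\ref{sec:local}. This set is countable, and its members take distinct values at a sufficiently general point of $X$, so it is finite. For $x\in X$ outside finitely many proper affine subspaces, a generator is defined at $x\iota$ only if it is defined on all of $X\iota$. The orbit of such an $x$ is $xE$.

By induction on $\dim X$, the orbits have size at most some $N$. There are only finitely many actions of $M$ by partial permutations on at most $N$ points, and together they are faithful. So $M$ is finite.

The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ are proved as in Theorem \ref{thm:hilbert}, with first order Taylor polynomials in place of differentials. For $(1)\Rightarrow(2)$ we apply Proposition \ref{prop:gluing} to the gluing of $M$, for which (G1) is clear.

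A submanifold $S$ has a dense open set of points $x$ near which $S$ lies in the smallest flat $X$ through $x$. For such an $x$, the map $\iota\mapsto x\iota$ is a bijection from $E$ to $xM$, since $x\alpha=x\beta$ implies $X\subset\Fix(\alpha\beta^{-1})$. Moreover $x\iota\in\dom\alpha$ only if $X\iota\subset\dom\alpha$. For an affine function $\psi$ on $X$, put $f_{x\iota}(v)=\psi(v\pi_{X\iota}\iota^{-1})$, and put $f_y=0$ for $y\notin xM$. By \eqref{eq:split} this is a formal invariant. As $\psi$ varies we obtain coordinates on $S$ at $x$, which is (G2).
\end{proof}

\subsection{Quasi-invariants of arrangements}

Mirror symmetry can also be partial in the sense of holding only to finite order near the mirror. Let $\Sigma$ be a finite set of reflections of $V$, which need not generate a finite group. For $s\in\Sigma$, let $\psi_s$ be a linear form defining the mirror, let $\rho_s$ span the image of $s-1$, and let $m_s\ge2$ be an integer. The \emph{quasi-invariants} are the $f\in\C[V]$ for which $f(vs)-f(v)$ is divisible by $\psi_s^{m_s}$ for every $s$. Rings of this kind arise as the quantum integrals of deformed Calogero--Moser systems; see \cite{BC}.

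\begin{proposition}
The ring of quasi-invariants is finitely generated if and only if
$$
X\cap\langle\rho_s\mid X\subset\ker\psi_s\rangle=0
$$
for every $X$ in the intersection lattice of the mirrors. In particular it is finitely generated for every finite set of unitary reflections.
\end{proposition}

\begin{proof}
The quasi-invariants are the invariants of a gluing $\C[V]\rightrightarrows\prod_s\C[V]/(\psi_s^{m_s})$, whose classes are single points. If the condition holds, then each linear form on $X$ extends to one that is fixed by all the $s$ whose mirrors contain $X$. These forms give formal invariants at each point of $X$ that lies on no other mirror. So (G2) holds as in the last proof, and Proposition \ref{prop:gluing} applies.

Conversely, the ring contains the ideal $(\prod\psi_s^{m_s})$ of $\C[V]$. If it is finitely generated, then $\C[V]$ is therefore finite over it. The derivative of a quasi-invariant in the direction $\rho_s$ vanishes on $\ker\psi_s$. A non-zero vector in the displayed intersection would thus span a line on which all quasi-invariants are constant, contradicting finiteness.
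\end{proof}

\end{document}
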